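\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.10in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathscr O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title[The density property and Rosay--Rudin spaces]{The Density Property Does Not Imply the Rosay--Rudin Property}
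\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Winkelmann conjectures that a Stein manifold has the density property if and only if it is a Rosay--Rudin space. We disprove this. Every noncyclic subgroup $A\subset\Q$ has a free, properly discontinuous action on $\C^2$ whose quotient is a Stein surface with the density property. No nonzero complete holomorphic vector field on this surface has a nonconstant meromorphic first integral. The surface therefore has no shears or overshears, and it is not a Rosay--Rudin space. It satisfies the first three of Winkelmann's axioms, so these do not imply the fourth. The density property is obtained by carrying automorphisms through an infinite tower of self-coverings of $\C^*\times\C$. First integrals are excluded by showing that they would force $A$ to be finitely generated. Varying $A$ gives a continuum of pairwise nonhomeomorphic counterexamples.
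\end{abstract}
\maketitle

\section{Introduction}

Large groups of holomorphic automorphisms are usually built from shears: one multiplies a complete vector field by a function that is constant on its orbits. Shears are the starting point for proving the density property, and they supply the interpolating automorphisms in the theory of tame discrete sets. We prove that a Stein manifold can have the density property and no shears at all. This disproves a conjecture of Winkelmann relating the two theories.

Manifolds are connected and vector fields are holomorphic. We write $\Aut(X)$ for the holomorphic automorphism group of $X$ and $\Vect(X)$ for the Lie algebra of vector fields, with the topology of uniform convergence on compact sets. A vector field is \emph{complete} if its flow exists for all complex times. A \emph{first integral} of $V$ is a function $f$ with $Vf=0$. Following Varolin \cite{Varolin}, we say that $X$ has the \emph{density property} if the complete fields generate a dense Lie subalgebra of $\Vect(X)$.

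Rosay and Rudin studied tame discrete subsets of $\C^n$ in \cite{RosayRudin}. Winkelmann turned their results into the following axioms \cite[Definition~2.1]{WinkelmannRR}.

\begin{definition}\label{def:RR}
A complex manifold $X$ is a \emph{Rosay--Rudin space}, or \emph{RR-space}, if there is a family $\cT$ of infinite closed discrete subsets for which the following statements hold.
\begin{enumerate}[label=\textup{(RR\arabic*)},leftmargin=3.8em]
\item If $D,E\in\cT$, then each injection $D\to E$ is the restriction of an automorphism of $X$.
\item There are an exhaustion function $\rho$ and numbers $r_n\uparrow\infty$ such that $\cT$ contains each infinite set that has at most $n$ points in $\{\rho\le r_n\}$ for every $n$.
\item Automorphisms of $X$ send members of $\cT$ to members of $\cT$.
\item Some nonzero complete vector field on $X$ has a nonconstant holomorphic first integral.
\end{enumerate}
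\end{definition}

\subsection{The main theorem}
Winkelmann conjectures that a Stein manifold has the density property if and only if it is an RR-space, and he asks whether (RR4) is really needed \cite[Section~2.6]{WinkelmannRR}. The two properties hold together on $\C^n$ for $n\ge2$, on semisimple groups, and on smooth Danielewski surfaces $xy=p(z)$; see \cite{WinkelmannRR,FK}. Dvorsky recently proved the RR property for all positive-dimensional quotients of a semisimple group by a connected reductive subgroup \cite{Dvorsky}, and these spaces also have the density property.

\begin{maintheorem}\label{thm:main}
Let $A$ be a noncyclic subgroup of $(\Q,+)$. There is a free, properly discontinuous action of $A$ on $\C^2$ by holomorphic automorphisms whose quotient $X=\C^2/A$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The surface $X$ is Stein and has the density property. In fact, there is one complete field $\xi$ such that the fields $G^*\xi$, $G\in\Aut(X)$, span a dense linear subspace of $\Vect(X)$.
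\item If $V$ is any nonzero complete vector field on $X$, then every meromorphic first integral of $V$ is constant.
\item The surface $X$ satisfies \textup{(RR1)--(RR3)} and fails \textup{(RR4)}. In particular, it is not an RR-space.
\end{enumerate}
\end{maintheorem}

Thus the conjecture is false, and (RR4) does not follow from the other axioms even in the presence of the density property. The theorem concerns the implication from the density property to the RR property. We do not address the opposite implication. Nor do we settle Winkelmann's separate conjecture that smooth flexible affine varieties are RR-spaces: our surfaces are not algebraic, since $\pi_1(X)=A$ is not finitely generated.

Anders\'en and Lempert treated $\C^n$ using shears and overshears \cite{AndersenLempert}. The criterion of Kaliman and Kutzschebauch \cite{KalimanKutzschebauch} and its extension in \cite{AFHKS} require complete fields with many first integrals. The examples surveyed in \cite[Section~2.1]{FK} all carry complete fields with nonconstant first integrals. By part (b), these criteria cannot be applied on $X$. To our knowledge, $X$ is the first Stein manifold with the density property that has been shown to have no shears.

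Guo, Kusakabe, and Wang recently realized every countable group as the fundamental group of an Oka domain in $\C^5$ \cite[Corollary~5.1]{GKW}. Here the manifold is a Stein surface, and its fundamental group is used to restrict all complete vector fields on it.

\subsection{First integrals on quotients of the plane}
Part (b) is a consequence of the following statement, which does not assume that the quotient is Stein.

\begin{maintheorem}\label{thm:finite}
Let an abelian group $\Gamma$ act freely and properly discontinuously on $\C^2$ by holomorphic automorphisms. If some nonzero complete vector field on $\C^2/\Gamma$ has a nonconstant meromorphic first integral, then $\Gamma$ is finitely generated.
\end{maintheorem}

Completeness allows us to construct a Riemann surface $S$ that parametrizes the general orbits in $\C^2$. Liouville's theorem prevents $S$ from being hyperbolic. The group $\Gamma$ acts discretely on $S$, and the kernel of this action acts by translations on a single orbit. Both pieces are therefore finitely generated. The construction of $S$ is in the spirit of Stein's complex bases \cite{SteinBases} and Suzuki's study of flows in dimension two \cite{Suzuki}. We give a direct proof.

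\subsection{A tower of coverings}
Take $A=\Z[1/2]$ and $Y=\C^*\times\C$. For $M>0$, the map
\[
 p(z,w)=(z^2,\,w+Mz)
\]
is a double covering of $Y$ by itself, with deck transformation $(z,w)\mapsto(-z,w+2Mz)$. For large $M$, the deck transformation moves a given compact set far from itself. The map $p$ is then injective on that set and preserves holomorphic convexity there. The surface $X$ is the direct limit of a tower
\[
 Y\xrightarrow{\ p_0\ }Y\xrightarrow{\ p_1\ }Y\xrightarrow{\ p_2\ }\cdots
\]
of such coverings, with rapidly increasing constants $M_0,M_1,\ldots$.

An automorphism $g$ of one level rarely descends to the next. If $g$ is isotopic to the identity, however, we can first choose $M_k$ and then approximate $p_kgp_k^{-1}$ on a large compact set by an automorphism of the next level. This uses the Anders\'en--Lempert theorem on $Y$. Repeating the approximation at every level gives an automorphism of $X$. Countably many automorphisms obtained in this way suffice for the density property.

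The coverings are modeled on the description of the escaping set of a H\'enon map by Hubbard and Oberste-Vorth \cite{HOV}. That set has fundamental group $\Z[1/d]$ and is a quotient of the product of a half-plane and $\C$ by triangular maps. Increasing unions along varying embeddings are also used to construct long $\C^2$'s \cite{Wold}. Gorai and Paul study Runge embeddings of increasing unions into a fixed manifold with the density property \cite{GoraiPaul}. In our setting the density property has to be proved for the union itself.

\subsection{Examples and consequences}
For a nonempty set $\mathcal P$ of primes, let $A_{\mathcal P}=\Z[1/\ell:\ell\in\mathcal P]$. A prime $\ell$ belongs to $\mathcal P$ exactly when $\ell A_{\mathcal P}=A_{\mathcal P}$, so these groups are pairwise nonisomorphic. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor:continuum}
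There is a continuum of pairwise nonhomeomorphic Stein surfaces that have the density property and are not RR-spaces. Each has universal cover $\C^2$.
\end{corollary}

The automorphism groups of these surfaces are $m$-transitive for every $m$, yet very few Lie groups act on them.

\begin{corollary}\label{cor:lie}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $V$ is a nonzero complete field and $f\in\OO(X)$ satisfies $V^2f=0$, then $f$ is constant. Thus the only shear or overshear fields $fV$ are the constant multiples of $V$.
\item A nontrivial connected complex Lie group acting holomorphically and effectively on $X$ is isomorphic to $(\C,+)$.
\end{enumerate}
\end{corollary}

Sections~\ref{sec:coverings} and~\ref{sec:density} construct $X$ and prove Theorem~\ref{thm:main}(a). Section~\ref{sec:integrals} proves Theorem~\ref{thm:finite} and part (b). Section~\ref{sec:tame} proves part (c), and Section~\ref{sec:lie} proves Corollary~\ref{cor:lie}.

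\section{Stein quotients from a tower of coverings}\label{sec:coverings}

We first show that a large shear separates the sheets of a cyclic covering. We then write down the action of $A$ and give a condition under which its quotient is Stein. A compact subset of a Stein manifold will be called \emph{convex} if it equals its holomorphically convex hull in that manifold.

\subsection{Separating the sheets}
Put $Y=\C^*\times\C$, with coordinates $(z,w)$. The convex sets
\[
 B(R)=\{(z,w):R^{-1}\le|z|\le R,\ |w|\le R\},\qquad R>1,
\]
exhaust $Y$. For an integer $d\ge2$ and $M>0$, define a covering of degree $d$ by
\[
 p_{d,M}:Y\longrightarrow Y,\qquad p_{d,M}(z,w)=(z^d,\,w+Mz).
\]

\begin{lemma}\label{lem:sheets}
Fix $d\ge2$ and $R>1$. For all sufficiently large $M$, the map $p=p_{d,M}$ is injective on a neighborhood of $B(R)$, and $p(C)$ is convex for every convex set $C\subset B(R)$.
\end{lemma}
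\begin{proof}
Use coordinates $(Z,W)$ on the target, and set
\[
 u=\frac{W^d}{M^dZ},\qquad U=\{|u-1|<1\}.
\]
On $U$, the function $b=M^{-1}Wu^{-1/d}$, defined with the principal root, is holomorphic and satisfies $b^d=Z$. Hence $s=(b,W-Mb)$ is a holomorphic map $U\to Y$ with $p\circ s=\id$.

Choose $\delta>0$ such that, for $|t|<\delta$, one has $|(1+t)^d-1|<1$ and the principal $d$th root of $(1+t)^d$ is $1+t$. Since
\[
 u(p(z,w))=\Bigl(1+\frac w{Mz}\Bigr)^d,
\]
the map $p$ sends the open set $\{|w|<\delta M|z|\}$ into $U$, and $s\circ p=\id$ on that set. It contains $B(R)$ when $M>R^2/\delta$. This proves injectivity.

Let $C\subset B(R)$ be convex. The maximum of $|u-1|$ on $p(C)$ is less than one, so the hull of $p(C)$ lies in $U$. For $f\in\OO(Y)$, the Oka--Weil theorem approximates $f\circ s$ on this hull by functions in $\OO(Y)$. Every point $y$ of the hull therefore satisfies
\[
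 |f(s(y))|\le\max_{p(C)}|f\circ s|=\max_C|f|.
\]
Thus $s(y)\in C$, and $y=p(s(y))\in p(C)$.
\end{proof}

\subsection{The group action}
Let $A\subset\Q$ be noncyclic. After multiplying by a rational number, we may assume that $1\in A$. Finitely generated subgroups of $\Q$ are cyclic, so
\[
 A=\bigcup_{k\ge0}A_k,\qquad A_k=n_k^{-1}\Z,\qquad n_0=1,\quad n_{k+1}=d_kn_k,
\]
with integers $d_k\ge2$. Let $M_0,M_1,\ldots$ be positive numbers, and write $e(t)=\exp(2\pi it)$. For $a\in A$ define
\begin{equation}\label{eq:action}
 T_a(\zeta,w)=\Bigl(\zeta+a,\ w+\sum_{j\ge0}M_j\bigl(1-e(n_ja)\bigr)e(n_j\zeta)\Bigr).
\end{equation}
If $a\in A_k$, the terms with $j\ge k$ vanish. In the coordinates $\zeta$ and $w+\sum_{j<k}M_je(n_j\zeta)$, the map $T_a$ is then the translation by $(a,0)$. It follows that \eqref{eq:action} is a free action of $A$ on $\C^2$, and that
\[
 P_k:\C^2\longrightarrow Y,\qquad
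 P_k(\zeta,w)=\Bigl(e(n_k\zeta),\ w+\sum_{j<k}M_je(n_j\zeta)\Bigr)
\]
is the quotient map for $A_k$. The map $P_k$ depends only on $M_0,\ldots,M_{k-1}$. With $p_k=p_{d_k,M_k}$, we have $P_{k+1}=p_k\circ P_k$.

Let $\mathbb B_k\subset\C^2$ be the closed ball of radius $k$ about the origin.

\begin{proposition}\label{prop:quotient}
Suppose that there are sets $K_k=B(R_k)$ such that, for every $k\ge0$, the map $p_k$ satisfies the conclusion of Lemma~\ref{lem:sheets} with $R=R_k$, and
\begin{equation}\label{eq:nested}
 p_k(K_k)\subset\Int K_{k+1},\qquad P_k(\mathbb B_k)\subset\Int K_k.
\end{equation}
Then the action \eqref{eq:action} is properly discontinuous, and $X=\C^2/A$ is Stein. The induced coverings $q_k:Y=\C^2/A_k\to X$ satisfy $q_k=q_{k+1}\circ p_k$, each $q_k$ is injective on $K_k$, and the open sets $X_k=q_k(\Int K_k)$ increase to $X$.
\end{proposition}
\begin{proof}
For $l>k$, the composition $p_{l-1}\circ\cdots\circ p_k$ is injective on $K_k$. Suppose that $P_k(x)$ and $P_k(T_ax)$ both lie in $K_k$. Choose $l>k$ with $a\in A_l$. Then $P_l(x)=P_l(T_ax)$, so $P_k(x)=P_k(T_ax)$, and freeness gives $a\in A_k$.

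In particular, $T_a\mathbb B_k$ meets $\mathbb B_k$ only if $a\in A_k$ and $|a|\le2k$. There are finitely many such $a$, so the action is properly discontinuous. The preceding paragraph also shows that $q_k$ is injective on $K_k$. By \eqref{eq:nested}, the sets $X_k$ increase to $X$.

Each $X_k\simeq\Int K_k$ is Stein. The open set $p_k(\Int K_k)$ is exhausted by the convex sets $p_k(B(r))$, $r<R_k$. It is therefore Runge in $Y$, and hence in $\Int K_{k+1}$. Thus $X_k$ is Runge in $X_{k+1}$. An increasing union of Stein open sets, each Runge in the next, is Stein \cite{SteinUnion}.
\end{proof}

The field $\partial/\partial w$ is invariant under \eqref{eq:action}, so it descends to a complete field on $X$. Each $P_k$ sends it to the field $\partial/\partial w$ on $Y$. We denote all these fields by $\xi$. Thus $q_k^*\xi=\xi$.

\section{The density property of the quotient}\label{sec:density}

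We now choose the constants $M_k$. At each level we keep a finite list of automorphisms of $Y$. The constant $M_k$ is chosen after that list, so that all its members can be continued to the next level.

\subsection{Approximation on one level}
The surface $Y$ has the density property \cite{Varolin}. Let $\Aut_0(Y)$ be the group of automorphisms joined to the identity by a continuous isotopy of automorphisms. We use the following form of the theorem of Anders\'en--Lempert, Forstneri\v c--Rosay, and Varolin \cite{AndersenLempert,ForstnericRosay,Varolin}; see \cite[Theorem~1.5]{FK} and the paragraph after it.

\begin{theorem}\label{thm:AL}
Let $C\subset Y$ be compact. Let $F_t$, $0\le t\le1$, be a continuous isotopy of injective holomorphic maps from a neighborhood of $C$ into $Y$, with $F_0$ the inclusion. If every $F_t(C)$ is convex, then $F_1$ is a uniform limit on $C$ of elements of $\Aut_0(Y)$.
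\end{theorem}

The inverses of the approximating automorphisms then converge to $F_1^{-1}$ uniformly on compact subsets of $F_1(\Int C)$, by the inverse function theorem.

\begin{lemma}\label{lem:span}
The fields $g^*\xi$, $g\in\Aut_0(Y)$, span a dense subspace of $\Vect(Y)$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be their closed span. The flow of any complete field $\theta$ preserves $\mathcal I$, and differentiation at time zero gives $[\theta,\mathcal I]\subset\mathcal I$. The fields $\theta$ satisfying this inclusion form a closed Lie subalgebra. By the density property it is all of $\Vect(Y)$. Hence $\mathcal I$ contains $[\xi,\theta]=\partial\theta/\partial w$ for every $\theta$. Integration in $w$ shows that every vector field on $Y$ has this form.
\end{proof}

\subsection{Choosing the constants}
For $j<k$, write
\[
 K_{j,k}=(p_{k-1}\circ\cdots\circ p_j)(K_j),\qquad L_k=K_{k-1,k},
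\]
and put $L_0=\varnothing$. At the beginning of stage $k\ge0$, the numbers $M_j$ and the sets $K_j$ have been chosen for $j<k$. We also have a complete Riemannian metric $h_k$ on $Y$, a number $\delta_{k-1}>0$, a finite index set $I_{k-1}$, and automorphisms $g_{i,k}\in\Aut_0(Y)$ for $i\in I_{k-1}$. We start with $I_{-1}=\varnothing$, $\delta_{-1}=1/2$, and any complete $h_0$. Lengths and distances in Steps 1--3 refer to $h_k$.

\emph{Step 1: new automorphisms.}
Let $0\le j\le k-2$. Then $K_{j,k}\subset\Int K_{j+1,k}$. By Montel's theorem, the set
\[
 \mathcal V_{j,k}=\{\theta\in\Vect(Y):|\theta|\le1\text{ on }K_{j+1,k}\}
\]
is totally bounded in the uniform norm on $K_{j,k}$. Apply Lemma~\ref{lem:span} to finite nets in these sets. We obtain a finite set $I_k\supset I_{k-1}$, automorphisms $g_{i,k}\in\Aut_0(Y)$ for the new indices, and a finite set $\Lambda_k\subset\C^{I_k}$ with the following property. For every $j\le k-2$ and $\theta\in\mathcal V_{j,k}$, some $\lambda\in\Lambda_k$ satisfies
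\begin{equation}\label{eq:net}
 \Bigl|\theta-\sum_{i\in I_k}\lambda_i\,g_{i,k}^*\xi\Bigr|<\frac1k\quad\text{on }K_{j,k}.
\end{equation}
For $k\le1$, take $I_k$ and $\Lambda_k$ empty.

\emph{Step 2: the tolerance.}
Choose $0<\delta_k<\delta_{k-1}/2$. If $k\ge2$, take it so small that
\begin{equation}\label{eq:stable}
 \Bigl|\sum_{i\in I_k}\lambda_i\bigl(\tilde g_i^*\xi-g_{i,k}^*\xi\bigr)\Bigr|<\frac1k
 \quad\text{on }K_{k-2,k}\qquad(\lambda\in\Lambda_k)
\end{equation}
whenever the maps $\tilde g_i:\Int L_k\to Y$ are locally biholomorphic and uniformly within $2\delta_k$ of $g_{i,k}$. The Cauchy estimates allow this, because $K_{k-2,k}\subset\Int L_k$.

\emph{Step 3: the compact set and the covering.}
Choose $C_k=B(r)$ with $r$ so large that
\[
 P_k(\mathbb B_k)\cup L_k\cup\bigcup_{i\in I_k}g_{i,k}^{-1}(L_k)\subset\Int C_k.
\]
For each $i\in I_k$, choose an isotopy of automorphisms $g_{i,k}^t$ from the identity to $g_{i,k}$. Choose $K_k=B(R_k)$ so that its interior contains the closed $1$-neighborhood of the compact set
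\begin{equation}\label{eq:trace}
 C_k\cup\bigcup_{i\in I_k}\ \bigcup_{0\le t\le1}g_{i,k}^t(C_k).
\end{equation}
Now take any $M_k$ large enough for Lemma~\ref{lem:sheets} with $d=d_k$ and $R=R_k$. Since $p_k$ is injective near $K_k$, there is a complete metric $h_{k+1}$ on $Y$ with $p_k^*h_{k+1}=h_k$ near $K_k$.

\emph{Step 4: continuation to the next level.}
Let $s_k$ be the inverse of $p_k|_{\Int K_k}$. For $i\in I_k$, the maps
\[
 F_t=p_k\circ g_{i,k}^t\circ s_k
\]
form an isotopy of injective holomorphic maps near $p_k(C_k)$, beginning with the inclusion. Each $g_{i,k}^t(C_k)$ is convex and lies in $K_k$. Hence $F_t(p_k(C_k))$ is convex by Lemma~\ref{lem:sheets}. Moreover, $p_k(L_k)$ lies both in $p_k(\Int C_k)$ and in its image under $F_1$. Theorem~\ref{thm:AL} therefore gives $g_{i,k+1}\in\Aut_0(Y)$ such that, for both signs,
\begin{equation}\label{eq:continue}
 \dist_{h_{k+1}}\bigl(g_{i,k+1}^{\pm1}(p_k(y)),\ p_k(g_{i,k}^{\pm1}(y))\bigr)<\delta_k
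 \qquad(y\in L_k).
\end{equation}
This completes stage $k$.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Since $p_k(K_k)=L_{k+1}$, Step 3 gives the hypotheses of Proposition~\ref{prop:quotient}. Thus $X=\C^2/A$ is a Stein surface. It carries a Riemannian metric $h$ with $q_k^*h=h_k$ on $\Int K_k$ for every $k$.

If $y$ belongs to the set \eqref{eq:trace}, a path from $q_k(y)$ that leaves $X_k$ has length at least one. Hence, for $t<1$, the map $q_k$ sends the ball of radius $t$ about $y$ onto the ball of radius $t$ about $q_k(y)$. The compact sets $q_k(L_k)=q_{k-1}(K_{k-1})$ exhaust $X$. A divergent path crosses infinitely many of the disjoint shells $X_k\setminus q_k(L_k)$, and each crossing has length at least one. Thus $h$ is complete.

For $i\in I_k$, define maps $G^\pm_{i,k}:q_k(L_k)\to X$ by
\[
 G_{i,k}^\pm(q_k(y))=q_k\bigl(g_{i,k}^{\pm1}(y)\bigr)\qquad(y\in L_k).
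\]
The points $g_{i,k}^{\pm1}(y)$ lie in $K_k$, so their images under $p_k$ lie in $L_{k+1}$. By \eqref{eq:continue} and the description of balls, $G_{i,k+1}^\pm$ is within $\delta_k$ of $G_{i,k}^\pm$ on $q_k(L_k)$. The two sequences therefore converge locally uniformly to holomorphic maps $G_i^\pm:X\to X$, and
\begin{equation}\label{eq:limit}
 \dist_h(G_i^\pm,G_{i,k}^\pm)<2\delta_k<1\quad\text{on }q_k(L_k).
\end{equation}

These limits are inverse to each other. Indeed, fix $x\in X$. The points $G_{i,k}^+(x)$ converge, so for large $k$ both $x$ and $G_{i,k}^+(x)$ lie in $q_k(L_k)$. Write $x=q_k(y)$ with $y\in L_k$. Injectivity of $q_k$ on $K_k$ gives $g_{i,k}(y)\in L_k$, and hence $G_{i,k}^-(G_{i,k}^+(x))=x$. Letting $k\to\infty$ yields $G_i^-\circ G_i^+=\id$. The same argument applies with the signs exchanged. Thus $G_i:=G_i^+$ is an automorphism of $X$.

Now let $\Theta\in\Vect(X)$ and fix $j$. After scaling, assume that $|\Theta|\le1$ on $q_{j+1}(K_{j+1})$. For $k\ge j+2$, the field $\theta=q_k^*\Theta$ belongs to $\mathcal V_{j,k}$. Choose $\lambda\in\Lambda_k$ as in \eqref{eq:net}. By \eqref{eq:limit}, for each $i\in I_k$ there is a locally biholomorphic map $\tilde g_i:\Int L_k\to\Int K_k$, within $2\delta_k$ of $g_{i,k}$, such that $q_k\circ\tilde g_i=G_i\circ q_k$. It satisfies $\tilde g_i^*\xi=q_k^*(G_i^*\xi)$. Adding \eqref{eq:net} and \eqref{eq:stable} gives
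\[
 \Bigl|\Theta-\sum_{i\in I_k}\lambda_i\,G_i^*\xi\Bigr|<\frac2k\quad\text{on }q_j(K_j).
\]
Here $j$ is arbitrary and $k$ is arbitrarily large. The complete fields $G_i^*\xi$ therefore span a dense subspace of $\Vect(X)$.
\end{proof}

\section{First integrals and finite generation}\label{sec:integrals}

In this section $\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:finite}. It is countable, because its action is properly discontinuous. Lifting to $\C^2$, we obtain a nonzero complete field $V$ and a nonconstant meromorphic function $f$ with $Vf=0$, both invariant under $\Gamma$. Let $\varphi_t$ be the flow of $V$.

Write $V=\kappa V_0$, where $\kappa$ is entire and the zero set $\Sigma$ of $V_0$ is discrete. Put $\Omega=\C^2\setminus\Sigma$. Near any point of $\Omega$ there are coordinates $(u,v)$ with $V_0=\partial/\partial v$. In these coordinates $f$ is a meromorphic function of $u$ alone. Thus $f$ defines a holomorphic map $\Omega\to\PP^1$. The set
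\[
 \Omega^\circ=\{x\in\Omega:V(x)\ne0,\ df_x\ne0\}
\]
is the complement of a proper analytic subset of $\Omega$, so it is connected. It is invariant under $\Gamma$ and under the flow.

\subsection{Orbits through two sections}
A \emph{section} over a disc $\Delta\subset\PP^1$ is a holomorphic map $\sigma:\Delta\to\Omega^\circ$ with $f\circ\sigma=\id$. For two sections over $\Delta$, put
\[
 E(\sigma,\sigma')=\{c\in\Delta:\varphi_t(\sigma(c))=\sigma'(c)\text{ for some }t\in\C\}.
\]
The next lemma is the main use of completeness.

\begin{lemma}\label{lem:dichotomy}
The set $E(\sigma,\sigma')$ is open, and it is either empty or dense in $\Delta$.
\end{lemma}
\begin{proof}
The map $\Psi(c,t)=\varphi_t(\sigma(c))$ is defined on all of $\Delta\times\C$ and takes values in $\Omega^\circ\cap f^{-1}(\Delta)$. It is locally biholomorphic, since $f\circ\Psi=c$ and $\partial\Psi/\partial t=V\circ\Psi\ne0$. The set $\sigma'(\Delta)$ is a closed smooth curve in $\Omega^\circ\cap f^{-1}(\Delta)$. Hence
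\[
 Z=\Psi^{-1}(\sigma'(\Delta))
\]
is a closed smooth curve in $\Delta\times\C$, possibly empty. Its projection to $\Delta$ is locally biholomorphic with image $E(\sigma,\sigma')$. This proves openness.

The complement of $Z$ in $\Delta\times\C$ is connected and pseudoconvex. On it, let $r(c,t)\in(0,\infty]$ be the distance from $t$ to $\{t':(c,t')\in Z\}$. By Hartogs' theorem, $-\log r$ is plurisubharmonic or identically $-\infty$. Indeed, it is the decreasing limit, as $m\to\infty$, of minus the logarithm of the boundary distance for the norm $\max(m|c|,|t|)$; see \cite[Section~2.6]{Hormander}. If $E(\sigma,\sigma')$ is not dense, then $-\log r=-\infty$ on an open set, and hence everywhere. In that case $Z$ is empty.
\end{proof}

\subsection{The base curve}
Call two germs of sections at $c\in\PP^1$ equivalent if their representatives over a disc containing $c$ satisfy $E(\sigma,\sigma')\ne\varnothing$. By Lemma~\ref{lem:dichotomy}, this condition does not depend on the disc. It is transitive because two dense open sets meet.

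Let $S^\circ$ be the set of all equivalence classes $[\sigma]_c$. Give it the charts $c\mapsto[\sigma]_c$. The images of two such charts over the same disc are equal or disjoint. Thus $S^\circ$ is Hausdorff, and $\bar f([\sigma]_c)=c$ defines a local biholomorphism $\bar f:S^\circ\to\PP^1$.

Any two sections through a point $x\in\Omega^\circ$ have equivalent germs at $f(x)$. Denote their class by $\pi(x)$. In the local coordinates $(c,t)$ supplied by $\Psi$, we have $\pi(c,t)=[\sigma]_c$. Hence
\[
 \pi:\Omega^\circ\longrightarrow S^\circ
\]
is a holomorphic surjection with $\bar f\circ\pi=f$. In particular, $S^\circ$ is a connected Riemann surface. The group $\Gamma$ acts on it by $\gamma[\sigma]_c=[\gamma\circ\sigma]_c$, preserving $\bar f$.

We adjoin the algebraic branch points of $\bar f$ in the usual way. Let $\Delta$ be a disc centered at $c$, and let $W$ be a component of $\bar f^{-1}(\Delta\setminus\{c\})$ that is a finite covering of $\Delta\setminus\{c\}$. Then $W$ is a punctured disc. Fill in its puncture, unless a point of $S^\circ$ already does so. Components obtained from one another by shrinking $\Delta$ give the same point. Different components over a common disc are disjoint, so the result is a Riemann surface $S\supset S^\circ$. Both $\bar f$ and the action of $\Gamma$ extend to $S$.

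\begin{lemma}\label{lem:base}
The surface $S$ is compact, or it is isomorphic to $\C$ or $\C^*$.
\end{lemma}
\begin{proof}
We first extend $\pi$ to a holomorphic map $\Omega\to S$. Around $x\in\Omega$, choose a coordinate bidisc $\{|u|<\epsilon,\ |v|<\epsilon'\}$ on which $\tau\circ f=u^m$, where $\tau$ is a coordinate centered at $f(x)$. Choose $v_0$ with $\kappa(\cdot,v_0)\not\equiv0$. Decrease $\epsilon$ so that $\kappa(u,v_0)\ne0$ for $0<|u|<\epsilon$.

For each such $u$, the set $\{(u,v):\kappa(u,v)\ne0\}$ is nonempty, connected, and contained in $\Omega^\circ$. The map $\pi$ is constant on it, because the fibers of $\bar f$ are discrete. Thus $\pi(u,v)=\alpha(u)$ for a holomorphic map
\[
 \alpha:\{0<|u|<\epsilon\}\longrightarrow S^\circ\cap\bar f^{-1}\bigl(\{0<|\tau|<\epsilon^m\}\bigr),
 \qquad \tau\circ\bar f\circ\alpha=u^m.
\]
The last identity shows that $\alpha$ is proper and open. Its image is therefore a component $W$ of the target, and $\bar f|_W$ is a finite covering. The puncture of $W$ is filled in $S$, so $\alpha$ extends over $u=0$. This extends $\pi$ over the bidisc. The local extensions agree because $\Omega^\circ$ is dense.

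If $S$ were covered by the unit disc, $\pi$ would lift to a nonconstant bounded holomorphic function on the simply connected domain $\Omega$. That function would extend across $\Sigma$, contrary to Liouville's theorem. The uniformization theorem now gives the assertion.
\end{proof}

\subsection{The action on the base and on an orbit}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $N$ be the kernel of the action of $\Gamma$ on $S$. We show that $N$ and $\Gamma/N$ are finitely generated.

Fix a section $\sigma$ over a disc $\Delta$. For $\gamma\in N$, the set $E(\sigma,\gamma\circ\sigma)$ is open and dense. Since $N$ is countable, Baire's theorem gives a point $c$ in all these sets. Put $x=\sigma(c)$, so that $Nx$ is contained in the flow orbit of $x$. The flow commutes with $N$, and therefore
\[
 H=\{t\in\C:\varphi_t(x)\in Nx\}
\]
is a subgroup of $\C$. It is discrete, because $Nx$ is discrete and $V(x)\ne0$. Hence it is finitely generated. Sending $t\in H$ to the unique $\gamma\in N$ with $\varphi_t(x)=\gamma x$ defines a surjective homomorphism $H\to N$. Thus $N$ is finitely generated.

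Fix $y\in S^\circ$. The map $\bar f$ is injective near $y$ and invariant under $\Gamma$. An element fixing $y$ therefore acts trivially near $y$, and hence lies in $N$. So $\Gamma/N$ acts freely on the orbit of $y$, which is contained in a fiber of $\bar f$. If $S$ is compact, this fiber is finite, and so is $\Gamma/N$.

Otherwise $S$ is $\C$ or $\C^*$ by Lemma~\ref{lem:base}, and its automorphisms are M\"obius transformations. Since the fiber is discrete, $\Gamma/N$ is a discrete abelian subgroup of $\mathrm{PGL}_2(\C)$. Its Zariski closure is abelian and has finitely many components. A subgroup of finite index in $\Gamma/N$ is thus a discrete subgroup of a connected abelian Lie group, and is finitely generated.
\end{proof}

A noncyclic subgroup of $\Q$ is not finitely generated. Theorem~\ref{thm:finite} therefore proves Theorem~\ref{thm:main}(b), and (RR4) fails on $X$. Together with part (a), this already disproves the conjecture.

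\section{Tame sets and the first three axioms}\label{sec:tame}

It remains to verify (RR1)--(RR3) on $X$. We use only the conclusions of Theorem~\ref{thm:main}(a), and not the particular construction. Fix a complete Riemannian metric and a positive continuous exhaustion function $\rho$. Every convex set has a basis of convex neighborhoods, and it remains convex when finitely many points are added.

\subsection{Moving discrete sets away from compact sets}
Say that an automorphism $\theta$ is \emph{$\epsilon$-small on $K$} if both $\theta$ and $\theta^{-1}$ move every point of $K$ by less than $\epsilon$.

\begin{lemma}\label{lem:points}
Let $K\subset X$ be convex, let $F\subset K$ be finite, and let $\epsilon>0$. Let $(a_1,\ldots,a_m)$ and $(b_1,\ldots,b_m)$ be two tuples, each consisting of distinct points of $X\setminus K$. Some automorphism is $\epsilon$-small on $K$, fixes $F$ pointwise, and sends each $a_i$ to $b_i$.
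\end{lemma}
\begin{proof}
For $m=1$, this is Varolin's theorem for Stein manifolds with the density property \cite[Theorem~2]{VarolinII}. Applying it to a convex neighborhood of $K$ controls the inverse as well. In general, move the points one at a time, first to new auxiliary positions and then to their targets. At each move, add the other points to $K$ and $F$.
\end{proof}

\begin{definition}
A closed discrete set $D\subset X$ is \emph{movable} if, for every convex $K$, every compact $L$, and every $\epsilon>0$, there is an automorphism $\theta$ that is $\epsilon$-small on $K$ and satisfies $\theta(D\setminus K)\cap L=\varnothing$.
\end{definition}

Subsets of movable sets are movable, and so are their images under automorphisms. Let $\cT$ be the family of infinite movable sets. It satisfies (RR3).

For a movable set, $\theta$ may also be required to fix the finite set $F=D\cap K$. To see this, choose finitely many complete fields whose values span $\bigoplus_{x\in F}T_xX$. Let $\eta_t$ be the composition of their flows, with times $t=(t_1,\ldots,t_m)$. The map $t\mapsto\eta_t|_F$ is a submersion at zero. Apply the definition to a convex neighborhood of $K$ with no further points of $D$, and to a compact set containing $\eta_t(L)$ for $|t|\le1$. If the resulting $\theta$ is small enough, then $\theta|_F=\eta_t|_F$ for some $t$ near zero. The automorphism $\eta_t^{-1}\circ\theta$ has all the required properties.

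\subsection{The threshold sequence}

\begin{lemma}\label{lem:threshold}
The family $\cT$ satisfies \textup{(RR2)}.
\end{lemma}
\begin{proof}
Fix a countable base of relatively compact open sets. Enumerate all triples $(U,U',j)$ in which $j$ is a positive integer, $U$ and $U'$ are finite unions of basic sets, and $U'$ contains the hull of $\overline U$.

We choose numbers $s_1=1<s_2<\cdots$ recursively. Suppose that $s_N$ is given, and let $(U,U',j)$ be one of the first $N$ triples. For each tuple
\[
 (x_1,\ldots,x_N)\in\bigl(\{\rho\le s_N\}\setminus U'\bigr)^N,
\]
repetitions allowed, Lemma~\ref{lem:points} gives an automorphism $\theta$ that is $(1/j)$-small on $\overline U$ and has $\rho(\theta(x_i))>j$ for all $i$. The same $\theta$ works for nearby tuples. By compactness, a finite list of automorphisms works for all tuples. Add the identity to this list. Choose $s_{N+1}>s_N+1$ such that
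\begin{equation}\label{eq:gap}
 \theta^{-1}(\{\rho\le j\})\subset\{\rho\le s_{N+1}\}
\end{equation}
for each of the first $N$ triples and every $\theta$ in its list.

Put $r_n=s_{2n+1}$. Let $D$ have at most $n$ points in $\{\rho\le r_n\}$ for every $n$, so that $D$ is closed and discrete. Given $K$, $L$, and $\epsilon$, choose a triple with
\[
 K\subset U,\qquad D\cap U'=D\cap K,\qquad L\subset\{\rho\le j\},\qquad 1/j<\epsilon.
\]
Let $n$ be its place in the enumeration. One of the $n+1$ intervals $(s_N,s_{N+1}]$, $n\le N\le2n$, contains no value of $\rho|_D$. For this $N$, the set $D\setminus U'$ has at most $N$ points in $\{\rho\le s_N\}$. Some $\theta$ in the list for this triple and this $N$ sends them all outside $\{\rho\le j\}$. Every other point of $D\setminus U'$ has $\rho>s_{N+1}$, so its image also lies outside $\{\rho\le j\}$ by \eqref{eq:gap}. Thus $D$ is movable.
\end{proof}

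\subsection{Extension of injections}
The last step is a back-and-forth argument; compare the equivalence of strongly tame sets proved by Andrist and Ugolini \cite[Proposition~2.4]{AndristUgolini}.

\begin{lemma}\label{lem:matching}
Let $D=\{a_i\}$ and $E=\{b_i\}$ be members of $\cT$, enumerated without repetition. Some automorphism of $X$ sends $a_i$ to $b_i$ for every $i$.
\end{lemma}
\begin{proof}
Let $\Phi\in\Aut(X)$ and let $K$ be convex. Call $(\Phi,K)$ \emph{matched} if $\Phi(a_i)=b_i$ whenever $a_i\in K$, and $b_i\notin\Phi(K)$ whenever $a_i\notin K$. The identity and the empty set form a matched pair. If $(\Phi,K)$ is matched, then so is $(\Phi^{-1},\Phi(K))$ with $D$ and $E$ exchanged.

Let $(\Phi,K)$ be matched, and let $K'$ be convex with $K\subset\Int K'$. The set $J=\{i:a_i\in K'\setminus K\}$ is finite. Choose a convex neighborhood $C$ of $\Phi(K)$ that contains no $\Phi(a_i)$ and no $b_i$ with $a_i\notin K$. Lemma~\ref{lem:points} gives an automorphism $\theta_1$, arbitrarily small on $C$, that fixes $E\cap C$ and sends $\Phi(a_i)$ to $b_i$ for $i\in J$.

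Put $C'=C\cup\{b_i:i\in J\}$. Since $E$ is movable, there is an automorphism $\theta_2$, arbitrarily small on $C'$, that fixes $E\cap C'$ and satisfies
\[
 \theta_2(E\setminus C')\cap\theta_1(\Phi(K'))=\varnothing.
\]
With $\Phi'=\theta_2^{-1}\circ\theta_1\circ\Phi$, the pair $(\Phi',K')$ is matched. We can make $\Phi'$ arbitrarily close to $\Phi$ on $K$, and $\Phi'^{-1}$ arbitrarily close to $\Phi^{-1}$ on $\Phi(K)$. In particular, we can arrange that $\Phi(K)\subset\Phi'(K')$.

Apply this extension alternately to the automorphism and to its inverse, with summable errors. Choose the convex sets so that they and their images both exhaust $X$. The automorphisms and their inverses then converge locally uniformly. The two limits are inverse to each other, and the first sends every $a_i$ to $b_i$.
\end{proof}

The image of an injection between members of $\cT$ is an infinite subset of a movable set, so it belongs to $\cT$. Lemma~\ref{lem:matching} therefore gives (RR1). This completes the proof of Theorem~\ref{thm:main}.

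\section{Overshears and Lie group actions}\label{sec:lie}

Both parts of Corollary~\ref{cor:lie} use the absence of periodic flows on $X$.

\begin{lemma}\label{lem:periodic}
If $W$ is a nonzero complete field on $X$, then its flow is not the identity at any nonzero time.
\end{lemma}
\begin{proof}
Suppose otherwise, and scale $W$ so that $2\pi i$ is a period. Fourier expansion along the resulting circle action shows that the functions with $Wf=af$, $a\in\Z$, span a dense subspace of $\OO(X)$. Since $X$ is a Stein surface, two of them satisfy $df\wedge dg\not\equiv0$. Write $Wf=af$ and $Wg=bg$. If $a=b=0$, then $f$ is a nonconstant first integral. In the other case $f^bg^{-a}$ is one. This contradicts Theorem~\ref{thm:main}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lie}]
Let $V$ be a nonzero complete field with flow $\varphi_t$. If $V^2f=0$, then $Vf$ is constant by Theorem~\ref{thm:main}(b). If this constant is zero, $f$ is constant for the same reason. Otherwise we may assume that $Vf=1$. Then $f(\varphi_t(x))=f(x)+t$, and $fV$ has the flow
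\begin{equation}\label{eq:overshear}
 (t,x)\longmapsto\varphi_{(e^t-1)f(x)}(x).
\end{equation}
This flow has period $2\pi i$, contrary to Lemma~\ref{lem:periodic}. Part (i) follows.

For (ii), Lemma~\ref{lem:periodic} excludes the one-dimensional groups other than $\C$. A complex Lie algebra of dimension at least two contains a two-dimensional subalgebra. An effective action of a larger group would thus give linearly independent complete fields $V,W$ with $[V,W]=\epsilon V$ and $\epsilon\in\{0,1\}$.

Suppose first that $W=fV$ for a meromorphic function $f$. Then $f$ is nonconstant and $Vf=\epsilon$. Theorem~\ref{thm:main}(b) excludes $\epsilon=0$. If $\epsilon=1$, formula \eqref{eq:overshear} gives the flow of $W$ starting at any point where $f$ is holomorphic. That flow is again periodic, which is impossible.

In the remaining case, $O=\{V\wedge W\ne0\}$ is the complement of a proper analytic subset. It is connected, so it is a single orbit of the simply connected solvable group with Lie algebra $\C V+\C W$. Its fundamental group is a discrete subgroup of that group, and is therefore finitely generated \cite[Chapter~III]{Raghunathan}. But $\pi_1(O)$ maps onto $\pi_1(X)=A$, which is not finitely generated.
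\end{proof}

\begin{thebibliography}{99}

\bibitem{AndersenLempert}
E.~Anders\'en and L.~Lempert,
\emph{On the group of holomorphic automorphisms of $\C^n$},
Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{AFHKS}
R.~B. Andrist, G.~Freudenburg, G.~Huang, F.~Kutzschebauch, and J.~Schott,
\emph{A criterion for the density property of Stein manifolds},
arXiv:2308.07015.

\bibitem{AndristUgolini}
R.~B. Andrist and R.~Ugolini,
\emph{A new notion of tameness},
J. Math. Anal. Appl. \textbf{472} (2019), 196--215.

\bibitem{Dvorsky}
A.~Dvorsky,
\emph{Tame discrete sets on affine semisimple homogeneous spaces},
preprint (2026), arXiv:2610.05479.

\bibitem{FK}
F.~Forstneri\v c and F.~Kutzschebauch,
\emph{The first thirty years of Anders\'en--Lempert theory},
Anal. Math. \textbf{48} (2022), 489--544; arXiv:2111.08802.

\bibitem{ForstnericRosay}
F.~Forstneri\v c and J.-P. Rosay,
\emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$},
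Invent. Math. \textbf{112} (1993), 323--349; erratum, \textbf{118} (1994), 573--574.

\bibitem{GoraiPaul}
S.~Gorai and G.~Paul,
\emph{Runge embeddings, approximation of biholomorphisms on Stein manifolds, and the Loewner PDE},
preprint (2026), arXiv:2608.22502.

\bibitem{GKW}
B.~Guo, Y.~Kusakabe, and P.-C. Wang,
\emph{Oka realizations, fundamental groups, and holomorphic cofibrations},
preprint (2026), arXiv:2610.17044.

\bibitem{Hormander}
L.~H\"ormander,
\emph{An Introduction to Complex Analysis in Several Variables},
3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{HOV}
J.~H. Hubbard and R.~W. Oberste-Vorth,
\emph{H\'enon mappings in the complex domain I: The global topology of dynamical space},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{79} (1994), 5--46.

\bibitem{KalimanKutzschebauch}
S.~Kaliman and F.~Kutzschebauch,
\emph{Criteria for the density property of complex manifolds},
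Invent. Math. \textbf{172} (2008), 71--87.

\bibitem{Raghunathan}
M.~S. Raghunathan,
\emph{Discrete Subgroups of Lie Groups},
Springer-Verlag, New York, 1972.

\bibitem{RosayRudin}
J.-P. Rosay and W.~Rudin,
\emph{Holomorphic maps from $\C^n$ to $\C^n$},
Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{SteinBases}
K.~Stein,
\emph{Analytische Zerlegungen komplexer R\"aume},
Math. Ann. \textbf{132} (1956), 63--93.

\bibitem{SteinUnion}
K.~Stein,
\emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume},
Arch. Math. \textbf{7} (1956), 354--361.

\bibitem{Suzuki}
M.~Suzuki,
\emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 517--546.

\bibitem{Varolin}
D.~Varolin,
\emph{The density property for complex manifolds and geometric structures},
J. Geom. Anal. \textbf{11} (2001), 135--160.

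\bibitem{VarolinII}
D.~Varolin,
\emph{The density property for complex manifolds and geometric structures II},
Internat. J. Math. \textbf{11} (2000), 837--847.

\bibitem{WinkelmannRR}
J.~Winkelmann,
\emph{Rosay--Rudin-Spaces, Tame Sets and Danielewski Surfaces},
preprint (2023), arXiv:2309.07678.

\bibitem{Wold}
E.~F. Wold,
\emph{A long $\C^2$ which is not Stein},
Ark. Mat. \textbf{48} (2010), 207--210.

\end{thebibliography}
\end{document}
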